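\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of the Leray--Lions existence theorem\\ under $p,q$-growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cupini, Marcellini and Mascolo proved that the Dirichlet problem for
$\operatorname{div}a(x,u,Du)=b$, under $p,q$-growth conditions, has a weak solution in
$W_0^{1,p}(\Omega)\cap W^{1,\infty}_{\loc}(\Omega)\cap W^{2,2}_{\loc}(\Omega)$.
We give a short proof of their theorem and of its interior estimates, using no
previous regularity result for $p,q$-growth. The bounds for $u$ and for $Du$ come from
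the same elementary lemma on level sets. The gradient bound is obtained without
differentiating the equation, by comparing the difference quotients of $u$ with steps
$h$ and $h/2$.
\end{abstract}

\section{Introduction}

In 1965 Leray and Lions solved the Dirichlet problem
\begin{equation}\label{D}
\left\{
\begin{array}{ll}
\operatorname{div}a(x,u,Du)=b(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded open set $\Omega\subset\R^n$, for vector fields $a(x,u,\xi)$ which are
monotone in the variable $\xi$ alone. Throughout the paper we write
\[
\mu(\xi)=(1+|\xi|^2)^{1/2},
\]
and $q'$ is the conjugate exponent of $q$. We need the following case of their result.

\begin{theorem}[Leray--Lions {\cite[Th\'eor\`eme 2]{LL}}]\label{thLL}
Let $q>1$ and $K>0$. Let $a$ be a Carath\'eodory vector field, strictly monotone in
$\xi$, with $|a|\le K\mu(\xi)^{q-1}$ and $a\cdot\xi\ge K^{-1}|\xi|^q-K$. For every
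$b\in L^{q'}(\Omega)$, problem \eqref{D} has a weak solution in $W^{1,q}_0(\Omega)$.
\end{theorem}

The corresponding regularity theory is also classical. It goes back to Ladyzhenskaya and
Ural'tseva \cite[Chapter 4]{LU}, and we quote it in the following form.

\begin{theorem}[Lieberman {\cite[Theorem 1.7]{Lie}}]\label{thC1}
Let $q\ge2$, $K>0$ and $0<\sigma\le1$. Let $a$ be continuous and of class $C^1$ in
$\xi$, and suppose that
\[
a_\xi\,\lambda\cdot\lambda\ge K^{-1}\mu(\xi)^{q-2}|\lambda|^2,\qquad
|a_\xi|\le K\mu(\xi)^{q-2},\qquad |a(x,u,0)|\le K,
\]
\[
|a(x,u,\xi)-a(y,v,\xi)|\le K\mu(\xi)^{q-1}\big(|x-y|^\sigma+|u-v|^\sigma\big).
\]
If $b$ is bounded, then every bounded weak solution $u\in W^{1,q}(\Omega)$ of
$\operatorname{div}a(x,u,Du)=b$ belongs to $C^1(\Omega)$.
\end{theorem}

In these two theorems a single exponent governs ellipticity and growth. This is no longer
so for vector fields such as
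\[
\mu(\xi)^{p(x)-2}\xi\qquad\text{or}\qquad
\big(\mu(\xi)^{p-2}+g(x)\mu(\xi)^{q-2}\big)\xi,\quad g\ge0 .
\]
Marcellini \cite{M91} obtained existence and Lipschitz regularity for fields $a(x,\xi)$
with $p$-ellipticity and $q$-growth, when $q/p$ is close to $1$. Cupini, Marcellini and
Mascolo \cite[Theorem 2.1]{CMM} extended the existence theorem to fields depending also
on $u$. Their proof takes its interior estimates from the companion paper \cite{CMMreg},
which builds in turn on \cite{CMMbdd,M23}. The customary way to such estimates has four
stages: an iteration which bounds $u$, Caccioppoli inequalities for the differentiated
equation, a second iteration which bounds $Du$, and an interpolation from $L^q$ to $L^p$.

Here we reach the theorem of \cite{CMM} directly. We bound both $u$ and $Du$ by
subtracting a cone, testing with the positive part, and applying one lemma on level sets.
For the gradient, the main observation concerns the difference quotients
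$v_h(x)=(u(x+he)-u(x))/h$. They satisfy
\[
v_h(x)=\tfrac12\big(v_{h/2}(x)+v_{h/2}(x+\tfrac h2e)\big).
\]
Therefore, if $v_h\le k$, \emph{the set $\{v_{h/2}>k\}$ is disjoint from its translate
by $\frac h2e$}. On such a set the Poincar\'e inequality holds with a constant of order
$h$, and the equation then shows that $v_{h/2}$ exceeds $k$ by at most a multiple of a
positive power of $h$. These increments form a geometric series as $h$ is repeatedly
halved.

Theorems \ref{thLL} and \ref{thC1} serve only to produce $C^1$ solutions of
approximating problems with natural growth. No estimate is taken from them. The result is
stated in Section \ref{sec2} and proved in Section \ref{sec3}.

\section{Existence and regularity under $p,q$-growth}\label{sec2}

Let $\Omega\subset\R^n$ be bounded and open, $n\ge2$, and let $2\le p\le q$. The vector
field $a$ is locally Lipschitz continuous in $\Omega\times\R\times\R^n$, and conditions on
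its derivatives are meant almost everywhere. We assume the \emph{ellipticity condition}
\begin{equation}\label{H1}
a_\xi\,\lambda\cdot\lambda\ge m\,\mu(\xi)^{p-2}|\lambda|^2,\qquad\lambda\in\R^n,
\end{equation}
and the \emph{growth conditions}
\begin{equation}\label{H2}
|a_\xi|\le M\big(\mu(\xi)^{q-2}+|u|^\alpha\big),\qquad
|a_u|\le M\big(\mu(\xi)^{\frac{p+q-4}2}+|u|^{\beta-1}\big),
\end{equation}
where $m,M>0$, $0\le\alpha\le q-2$ and $0<\beta\le p-1$. For each open set
$\Omega'\Subset\Omega$ and each $L>0$ we require a constant $M(L)$, depending also on
$\Omega'$, such that
\begin{equation}\label{H3}
|a_\xi-a_\xi^{T}|\le M(L)\,\mu(\xi)^{\frac{p+q-4}2},\qquad
|a_x|\le M(L)\,\mu(\xi)^{\frac{p+q-2}2}
\end{equation}
when $x\in\Omega'$ and $|u|\le L$. Finally, for some $s\in(n,\infty)$,
\begin{equation}\label{H4}
a(\cdot,0,0)\in L^{p'}(\Omega),\qquad b\in L^{q'}(\Omega)\cap L^s_{\loc}(\Omega).
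\end{equation}
A \emph{weak solution} of \eqref{D} is a function
$u\in W^{1,p}_0(\Omega)\cap W^{1,q}_{\loc}(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega a(x,u,Du)\cdot D\varphi\,dx+\int_\Omega b\,\varphi\,dx=0
\end{equation}
for all $\Omega'\Subset\Omega$ and $\varphi\in W^{1,q}_0(\Omega')$. By \emph{data} we
mean $\Omega$, $a$, $b$ and the constants in the assumptions.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H4} and
\begin{equation}\label{gap}
\frac qp<1+\frac{\min\{2,\,p-1\}}n ,
\end{equation}
which holds in particular if $\frac qp<1+\frac1n$. Then \eqref{D} has a weak solution
\[
u\in W^{1,p}_0(\Omega)\cap W^{1,\infty}_{\loc}(\Omega)\cap W^{2,2}_{\loc}(\Omega).
\]
Set $\tau=\frac2{(n+2)p-nq}$. For every open set $\Omega'\Subset\Omega$ there are
constants $c,c'$, depending only on the data, on $\Omega'$ and on
$\|u\|_{L^\infty(\Omega')}$, such that for all concentric balls
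$B_\rho\Subset B_R\subset\Omega'$
\begin{equation}\label{grad}
\|Du\|_{L^\infty(B_\rho)}\le
\Big(\frac c{(R-\rho)^n}\int_{B_R}\mu(Du)^p\,dx\Big)^{\tau},
\end{equation}
\begin{equation}\label{second}
\begin{split}
\int_{B_\rho}|D^2u|^2\,dx&\le\frac c{(R-\rho)^2}\int_{B_R}\mu(Du)^q\,dx\\
&\le\frac{c'}{(R-\rho)^{2+n\tau(q-p)}}
\Big(\int_{B_R}\mu(Du)^p\,dx\Big)^{1+\tau(q-p)} .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\rm
The statement in \cite{CMM} assumes in addition that $q<p+1$, $\frac qp<1+\frac1n$,
$\alpha\le\frac{2(q-2)}{q-p+2}$, $\beta<p-1$ and $a(\cdot,0,0)\in L^{p'q'}(\Omega)$.
For $n>2$ its gradient estimate is \eqref{grad}. With the parameters specified in
\cite[Section 2.2]{CMMreg}, its last estimate is \eqref{second} with $n\tau(q-p)$
multiplied by a number $\vartheta\ge1$, which is a weaker inequality. For $n=2$ the
exponent used there in place of $\tau$ is at least $\tau$. This again gives weaker
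inequalities, because $\int_{B_R}\mu(Du)^p\,dx\ge|B_1|(R-\rho)^n$.
\end{remark}

\begin{remark}\rm
The value $\beta=0$ is also listed in \cite{CMM}. If the term $|u|^{\beta-1}$ is meant to
matter only for large $|u|$, for instance if it is read as $(1+|u|)^{\beta-1}$, then this
case is contained in Theorem \ref{main}, as \eqref{H2} then holds with $\beta=1$. If the
term is read literally, Theorem \ref{main} covers every $\beta>0$ allowed in \cite{CMM},
and \emph{for $\beta=0$ the assertion is false}.

Indeed, take $\Omega=B_1$, $p=q=2$, $\alpha=\beta=0$, $b\equiv-n$ and
\[
a(x,u,\xi)=\xi+x\,\ell(x,u),\qquad \ell(x,u)=\log\big(1+|u|\,e^{(1-|x|)^{-4}}\big).
\]
Then $|a_u|\le|u|^{-1}$, and the other assumptions hold. Suppose that $u$ is a weak
solution, and let a bar denote the mean over $\partial B_r$. Radial test functions give
$-\bar u'=r+r\,\overline{\ell(\cdot,u)}$. Since $\bar u(1)=0$, we get
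$\bar u(r)\ge(1-r)/2$. By the trace inequality, $\overline{u^2}$ is bounded for
$\frac12<r<1$. By the Cauchy--Schwarz inequality, $|u|>(1-r)/4$ on a portion of
$\partial B_r$ of measure at least $c(1-r)^2$. Hence $-\bar u'(r)\ge c(1-r)^{-2}$ for
$r$ near $1$, which contradicts $u\in W^{1,2}(B_1)$.
\end{remark}

Several ingredients of the proof are known. The addition of a small $q$-elliptic term
follows \cite{M91,CMM}. The differential inequality in Lemma \ref{level} is classical,
see \cite{HS} and \cite[Chapter 2]{LU}. Lemma \ref{point} is the usual selection of a
point, as in the doubling lemma of \cite{PQS}. The logarithmic estimate in Step 2 is the
one used for noncoercive problems by Droniou \cite{Dro} and Boccardo \cite{Boc}. It is
needed when $p=2$, where the absorption argument in \cite[Step 6]{CMM} does not apply.

Comparing a solution with its translates is an old method, see \cite{HS}. Comparing
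differences with steps $h$ and $2h$ is familiar from \cite[Lemma 5.6]{CC}, and our cone
plays the part of the penalization in the method of Ishii and Lions \cite{IL}. The closest
gradient estimates under $p,q$-growth are those of Beck and Mingione \cite{BM}, by
truncations in the differentiated equation, and those of De Filippis and Mingione
\cite{DM1,DM2} for H\"older coefficients. For bounded solutions the range
$\frac qp<1+\frac2n$ is known from \cite{M23,CMMreg}. We do not know of an earlier
gradient bound based on the disjointness property described in the Introduction.

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\omega$ be a standard mollifier supported in the unit ball of $\R^n$, and let
$T_ju=\max\{-j,\min\{u,j\}\}$. For $j\in\mathbb N$ we set $b_j=T_jb$,
$\Omega_j=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1/j\}$ and
\[
a_j(x,u,\xi)=\int a(x,T_ju,\xi+\eta/j)\,\omega(\eta)\,d\eta+\tfrac1j\,\mu(\xi)^{q-2}\xi .
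\]
The \emph{approximating problem} is
\begin{equation}\label{Dj}
\operatorname{div}a_j(x,u,Du)=b_j\ \text{ in }\Omega_j,\qquad u\in W^{1,q}_0(\Omega_j).
\end{equation}
After three lemmas, we solve \eqref{Dj} in Step 1, estimate the solutions uniformly in
Steps 2--5, and let $j\to\infty$ in Step 6.

Constants $C,c>0$ may change from line to line and never depend on $j$. Given
$\Omega'\Subset\Omega$ and $L>0$, we call a constant \emph{local} if it depends only on
$n,p,q,m,M,\alpha,\beta,s$, $\operatorname{diam}\Omega$, $L$, $M(L)$ and
$\|b\|_{L^s(\Omega')}$. We fix
\[
\sigma=\min\{\beta,\,1-n/s\}\in(0,1).
\]

\begin{lemma}[Structure of $a_j$]\label{structure}
Write $\bar\mu=\mu(\xi)+\mu(\xi')$. For some $\nu=\nu(m,p)>0$ and all arguments,
\begin{gather}
\big(a_j(x,u,\xi')-a_j(x,u,\xi)\big)\cdot(\xi'-\xi)\ge\nu\bar\mu^{p-2}|\xi'-\xi|^2
\ge\nu|\xi'-\xi|^p,\label{mono}\\
|a_j(x,u,\xi)|\le|a(x,0,0)|+C(1+|u|)^{p-1}+C(\mu(\xi)+|u|)^{q-2}|\xi|.\label{size}
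\end{gather}
Let $x,x'$ lie in a ball contained in $\Omega'$, and let $|u|,|u'|\le L$. Then, with a
local constant $C$,
\begin{equation}\label{cont}
\begin{split}
|a_j(x',u',\xi)-a_j(x,u,\xi)|\le{}&C\mu(\xi)^{\frac{p+q-4}2}
\big(\mu(\xi)|x'-x|+|u'-u|\big)\\ &+C|u'-u|^\sigma ,
\end{split}
\end{equation}
and, for every $\zeta\in\R^n$ and $z=\xi'-\xi-\zeta$,
\begin{equation}\label{two}
\begin{split}
&\big(a_j(x',u',\xi')-a_j(x,u,\xi)\big)\cdot z\ge\tfrac\nu8\,\bar\mu^{p-2}|z|^2\\
&\qquad-C\bar\mu^{q-2}\big(|\zeta|^2+\bar\mu^2|x'-x|^2+|u'-u|^2\big)-C|u'-u|^\sigma|z| .
\end{split}
\end{equation}
The terms containing $\sigma$ can be omitted if $\beta\ge1$. They can also be omitted if
$|\xi|,|\xi'|\le K$, provided that $C$ may depend on the Lipschitz constant of $a$ on
$\overline{\Omega'}\times[-L,L]\times\overline{B_{K+1}}$.
\end{lemma}

\begin{proof}
We have $\frac12\mu(\xi)\le\mu(\xi+\eta)\le2\mu(\xi)$ for $|\eta|\le1$. The Jacobian of
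$\mu(\xi)^{q-2}\xi$ is symmetric, with eigenvalues between $\mu(\xi)^{q-2}$ and
$(q-1)\mu(\xi)^{q-2}$. Hence the continuous matrix $P=(a_j)_\xi$ satisfies everywhere the
bounds imposed on $a_\xi$ in \eqref{H1}--\eqref{H3}, up to fixed factors. Integration
along a segment gives \eqref{mono}, because $\mu\ge\bar\mu/4$ on the quarter of
$[\xi,\xi']$ next to the endpoint of larger modulus.

The bounds on the derivatives of $a$ can be integrated along every segment, by Fubini's
theorem and continuity. Moving first in $\xi$ and then in $u$, we find for $|\eta|\le1$
\[
|a(x,u,\eta)|\le|a(x,0,0)|+C(1+|u|+|u|^\beta).
\]
Together with the bound on $P$, this gives \eqref{size}. Inequality \eqref{cont} follows
from the bounds on $a_x$ and $a_u$, since
$|\int_u^{u'}|t|^{\beta-1}dt|\le C|u'-u|^\sigma$. In the two cases named at the end of
the statement we have $|a_u|\le C\mu^{(p+q-4)/2}$, so this term does not appear.

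To prove \eqref{two}, split $P$ into its symmetric and antisymmetric parts. For
$y\in\R^n$,
\[
|Py|^2\le C\mu^{q-2}\,Py\cdot y+C\mu^{p+q-4}|y|^2\le C\mu^{q-2}\,Py\cdot y .
\]
Let $V=a_j(x,u,\xi')-a_j(x,u,\xi)$ and $Q=V\cdot(\xi'-\xi)$. Integrating along
$[\xi,\xi']$ with $y=\xi'-\xi$, we get $|V|^2\le C\bar\mu^{q-2}Q$. By Young's inequality
and \eqref{mono},
\[
V\cdot z=Q-V\cdot\zeta\ge\tfrac12Q-C\bar\mu^{q-2}|\zeta|^2
\ge\tfrac\nu4\bar\mu^{p-2}|z|^2-C\bar\mu^{q-2}|\zeta|^2 .
\]
The remaining term $(a_j(x',u',\xi')-a_j(x,u,\xi'))\cdot z$ is estimated by \eqref{cont}
and Young's inequality, writing
$\bar\mu^{\frac{p+q-4}2}=\bar\mu^{\frac{p-2}2}\bar\mu^{\frac{q-2}2}$.
\end{proof}

Let $w\in W^{1,p}(\R^n)$ be nonnegative with compact support, and put $E_k=\{w>k\}$. We
call $w$ \emph{$h$-thin} if
\[
|E_0|\le h^n\qquad\text{or}\qquad E_0\cap(E_0+he)=\emptyset\ \text{ for some unit vector }e .
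\]
In this case $(w-k)_+$ is $h$-thin too, for every $k\ge0$.

\begin{lemma}[Level sets]\label{level}
Let $w$ be $h$-thin and let $n\le t<\infty$. Then
\begin{equation}\label{sob}
\|w\|_{t'}\le C h^{1-n/t}\|Dw\|_1 .
\end{equation}
If moreover $\lambda>0$ and
\begin{equation}\label{hyp}
\int_{E_k}|Dw|^p\,dx\le\int_{E_k}\big(\lambda^p+\lambda^{p-1}|Dw|\big)\,dx
\qquad\text{for all }k\ge0,
\end{equation}
then
\begin{equation}\label{sup}
\|w\|_\infty\le C\lambda\,h^{1-n/t}|E_0|^{1/t}.
\end{equation}
Here $C=C(n,p,t)$. For $t=n$ no thinness is required, since $h$ can be taken large.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $\|w\|_{n'}\le C\|Dw\|_1$. We also have
$\|w\|_1\le Ch\|Dw\|_1$. This follows from H\"older's inequality if $|E_0|\le h^n$, and
from $w(x)\le|w(x+he)-w(x)|$ in the other case. Interpolating between $L^1$ and $L^{n'}$
we obtain \eqref{sob}.

By Young's and H\"older's inequalities, \eqref{hyp} implies
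$\int_{E_k}|Dw|\,dx\le C\lambda|E_k|$. Let $y(k)=\int(w-k)_+\,dx$, so that $y'=-|E_k|$
almost everywhere. Applying \eqref{sob} to $(w-k)_+$ we get
\[
y(k)\le\|(w-k)_+\|_{t'}|E_k|^{1/t}\le N|E_k|^{1+1/t},\qquad N=C\lambda h^{1-n/t}.
\]
Thus $(y^{\frac1{t+1}})'\le-\frac1{t+1}N^{-\frac t{t+1}}$ as long as $y>0$. It follows
that
\[
\|w\|_\infty\le(t+1)N^{\frac t{t+1}}y(0)^{\frac1{t+1}}\le(t+1)N|E_0|^{1/t},
\]
which is \eqref{sup}.
\end{proof}

\begin{lemma}[Choice of a ball]\label{point}
Let $f$ be positive and continuous on $\overline{B_R}$, and let $\kappa>0$. Suppose that
$rf(x_0)^\kappa\le H$ for every ball $B_r(x_0)\subset B_R$ on which $f\le2f(x_0)$. Then
$(R-\rho)\sup_{B_\rho}f^\kappa\le H/(1-2^{-\kappa})$ for all $\rho<R$.
\end{lemma}

\begin{proof}
Let $d=\operatorname{dist}(\cdot,\partial B_R)$, let $x_0$ maximize $df^\kappa$, and take
$r=(1-2^{-\kappa})d(x_0)$. On $B_r(x_0)$ we have $d\ge2^{-\kappa}d(x_0)$, hence
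$f\le2f(x_0)$. So $\max df^\kappa\le H/(1-2^{-\kappa})$.
\end{proof}

\textit{Step 1: The approximating solutions.}
For fixed $j$, the function $a_j(x,u,0)$ is bounded on $\Omega_j\times\R$, and
$(a_j)_\xi$ has ellipticity and growth of order $\mu(\xi)^{q-2}$. By Theorem \ref{thLL},
problem \eqref{Dj} has a solution $u_j$, which we extend by zero. In Steps 1--5 we write
$u$ for $u_j$.

Let $G\subset\Omega_j$ be open and let $\psi$ be Lipschitz. Suppose that, for one choice
of the sign, $w=(\pm u-\psi)_+\in W^{1,q}_0(G)$, and extend $w$ by zero outside $G$. Set
\[
F=1+\|a_j(x,u,\pm D\psi)\|_{L^\infty(G)}+\|b\|_{L^n(G)} .
\]
We test \eqref{Dj} with $\pm(w-k)_+$. On $E_k$ we have $Du=\pm(D\psi+Dw)$, so
\eqref{mono} and Sobolev's inequality give
\[
\nu\int_{E_k}|Dw|^p\le\int_{E_k}|a_j(x,u,\pm D\psi)|\,|Dw|+\int|b|\,(w-k)_+
\le CF\int_{E_k}|Dw| .
\]
By Lemma \ref{level} with $t=n$,
\begin{equation}\label{comp}
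\|w\|_\infty\le CF^{\frac1{p-1}}\,|\{w>0\}|^{1/n}.
\end{equation}
The choice $G=\Omega_j$, $\psi=0$ shows that $u$ is bounded. By \eqref{cont} with
$\Omega'=\Omega_j$ and $L=j$, Theorem \ref{thC1} applies in every ball of $\Omega_j$.
Hence $u\in C^1(\Omega_j)$.

\medbreak
\textit{Step 2: The global $L^p$ bound for $Du$.}
Let $\phi\in C^1(\R)$, with $\phi(0)=0$ and $0<\phi'\le1$. We test \eqref{Dj} with
$\phi(u)$ and use \eqref{mono} and \eqref{size} with $\xi=0$. By Young's inequality and
\eqref{H4},
\begin{equation}\label{energy}
\int_\Omega\phi'(u)|Du|^p\le C+C\int_\Omega\phi'(u)(1+|u|)^p+C\int_\Omega|b|\,|\phi(u)| .
\end{equation}
First take $\phi'(u)=(1+|u|)^{-p}$, so that $|\phi|\le1$. We get
$\|D\log(1+|u|)\|_p\le C$, and Poincar\'e's inequality gives
$|\{|u|>k\}|\le C(\log(1+k))^{-p}$ for $k>0$.

By \eqref{gap}, $q<\frac{np}{n-p}$ if $p<n$. So in all cases
$W^{1,p}_0(\Omega)\subset L^t(\Omega)$ for some $t>q$, and
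\[
\|u\|_p\le k|\Omega|^{1/p}+C\,|\{|u|>k\}|^{\frac1p-\frac1t}\,\|Du\|_p .
\]
Now \eqref{energy} with $\phi(u)=u$ gives
$\|Du\|_p^p\le C(1+\|u\|_p^p+\|b\|_{q'}\|Du\|_p)$. Choosing $k$ large, independently of
$j$, we conclude that
\begin{equation}\label{global}
\|u_j\|_{W^{1,p}_0(\Omega)}\le C .
\end{equation}

\medbreak
\textit{Step 3: The local bound for $u$.}
Fix $B_R\Subset\Omega$, and let $j$ be so large that $B_R\Subset\Omega_j$. The constants
in this step depend on the data and on $B_R$. By \eqref{gap},
\[
\kappa_0=\frac{p-1}{q-1}\Big(\frac pn-\frac{q-p}{p-1}\Big)>0 .
\]
Let $B=B_r(x_0)\subset B_R$ and $S=1+|u(x_0)|$, and suppose that $1+|u|\le2S$ on $B$. We
claim that $rS^{\kappa_0}\le C$, and we may assume that $S\ge4$.

Choose the sign so that $\pm u(x_0)=S-1$, and take $G=B$ and
$\psi=\frac S2+\frac{2S}r|x-x_0|$. Then $w=(\pm u-\psi)_+$ has compact support in $B$,
and $w(x_0)\ge S/4$. By \eqref{global}, $|\{w>0\}|\le CS^{-p}$. Since
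$1\le S\le CS/r$ and $a(\cdot,0,0)$ is bounded on $B_R$, \eqref{size} gives
$F\le C(S/r)^{q-1}$. So \eqref{comp} becomes
\[
S\le C(S/r)^{\frac{q-1}{p-1}}S^{-p/n},
\]
which is the claim. By Lemma \ref{point} with $f=1+|u|$, the functions $u_j$ are locally
bounded in $\Omega$, uniformly for large $j$.

\medbreak
\textit{Step 4: The local bound for $Du$.}
Let $B_R\subset\Omega'\Subset\Omega_j$, and let $|u|\le L$ in $\Omega'$. All constants in
this step are local. For a unit vector $e$ and $h>0$ we write $x'=x+he$. If $\varphi$ is
Lipschitz and both $\varphi$ and $\varphi(\cdot-he)$ have compact support in $B_R$, then
\eqref{Dj} gives
\begin{equation}\label{diff}
\begin{split}
&\int\big(a_j(x',u(x'),Du(x'))-a_j(x,u(x),Du(x))\big)\cdot D\varphi(x)\,dx\\
&\qquad=-\int\big(b_j(x')-b_j(x)\big)\varphi(x)\,dx .
\end{split}
\end{equation}

Let $B=B_r(x_0)\subset B_R$ and $S=\mu(Du(x_0))$, and suppose that $\mu(Du)\le2S$ on $B$.
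Put $\kappa=\frac pn-\frac{q-p}2=\frac1{n\tau}$, which is positive by \eqref{gap}, and
\[
h_0=\Big(\frac{4^p}{S^p}\int_B\mu(Du)^p\,dx\Big)^{1/n},\qquad
\delta=S^{\frac{q-p}2}\,\frac{h_0}r
=\frac{4^{p/n}}{rS^\kappa}\Big(\int_B\mu(Du)^p\,dx\Big)^{1/n}.
\]
We claim that $\delta\ge c$. Once this is proved, Lemma \ref{point} with $f=\mu(Du)$
gives
\begin{equation}\label{gradj}
\sup_{B_\rho}\mu(Du_j)\le\Big(\frac C{(R-\rho)^n}\int_{B_R}\mu(Du_j)^p\,dx\Big)^\tau .
\end{equation}
Since $\mu\ge1$, we have $\delta\ge cS^{-\kappa}$. We may therefore assume that
$S\ge S_0$, where $S_0\ge2$ is a local constant fixed below. We may also assume that
$\delta\le\frac14$, so that $h_0\le r/4$.

\smallbreak
\emph{The levels.} Choose $e$ with $Du(x_0)\cdot e=|Du(x_0)|\ge S/2$. For $i\ge0$ and
$x\in B'=B_{r/2}(x_0)$, set
\[
h_i=2^{-i}h_0,\qquad v_i(x)=\frac{u(x+h_ie)-u(x)}{h_i},\qquad\psi(x)=\frac{8S}r|x-x_0| .
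\]
Starting from $k_0=S/4$, define
\[
w_i=h_i(v_i-\psi-k_i)_+,\qquad
k_{i+1}=k_i+\frac{\|w_i\|_\infty}{h_i}+\frac{4Sh_{i+1}}r .
\]
Since $|v_i|\le2S$, the function $w_i$ vanishes outside $B_{r/4}(x_0)$, and we extend it
by zero. By construction,
\begin{equation}\label{upper}
v_i\le\psi+k_{i+1}-4Sh_{i+1}/r\qquad\text{in }B'.
\end{equation}
Since $k_i\ge S/4$ and $\int_{B'}|v_i|^p\le\int_B|Du|^p$, Chebyshev's inequality gives
\begin{equation}\label{measure}
|\{w_i>0\}|\le h_0^n .
\end{equation}

\emph{Each $w_i$ is $h_i$-thin.} For $w_0$ this is \eqref{measure}. If $w_{i+1}$ were
positive both at $x$ and at $x'=x+h_{i+1}e$, we would have
\[
v_i(x)=\frac{v_{i+1}(x)+v_{i+1}(x')}2>k_{i+1}+\frac{\psi(x)+\psi(x')}2
\ge k_{i+1}+\psi(x)-\frac{4Sh_{i+1}}r ,
\]
against \eqref{upper}.

\smallbreak
\emph{The size of $w_i$.} We use \eqref{diff} with $h=h_i$ and $\varphi=(w_i-k)_+$,
$k\ge0$. On $E_k=\{w_i>k\}$ we have
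\[
Dw_i=Du(x')-Du(x)-\zeta,\qquad\zeta=h_iD\psi .
\]
So \eqref{two} applies with $z=Dw_i$, and with
\[
\bar\mu\le4S,\qquad|\zeta|=8Sh_i/r,\qquad|u(x')-u(x)|\le2Sh_i .
\]
From $|z|\le\bar\mu+|\zeta|$ we get $|z|^p\le C\bar\mu^{p-2}|z|^2+C|\zeta|^p$, and
$|\zeta|^p\le CS^q(h_i/r)^2$. As $r\le\operatorname{diam}\Omega$, the integrand on the
left of \eqref{diff} is, on $E_k$, at least
\[
c|Dw_i|^p-CS^q(h_i/r)^2-C(Sh_i)^\sigma|Dw_i| .
\]
By \eqref{sob} with $t=s$, the right-hand side of \eqref{diff} is at most
\[
2\|b\|_{L^s(\Omega')}\|\varphi\|_{s'}\le Ch_i^{1-n/s}\int_{E_k}|Dw_i|
\le Ch_i^\sigma\int_{E_k}|Dw_i| .
\]
Now $S^q(h_i/r)^2=S^p\delta^24^{-i}$ and $h_i\le C2^{-i}$. Therefore
\[
\int_{E_k}|Dw_i|^p\le C\int_{E_k}\big(S^p\delta^24^{-i}+S^\sigma2^{-\sigma i}|Dw_i|\big).
\]
This implies \eqref{hyp} with $\lambda=C(S\delta^{2/p}+S^\sigma)2^{-2\theta i}$, where
$\theta=\frac\sigma{2p}$. By \eqref{sup} with $t=n/\theta$, and by \eqref{measure},
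\[
\frac{\|w_i\|_\infty}{h_i}\le C\lambda\Big(\frac{h_0}{h_i}\Big)^\theta
\le C\big(S\delta^{2/p}+S^\sigma\big)2^{-\theta i}.
\]

\emph{The sum.} We also have $h_{i+1}/r\le2^{-i}\delta\le2^{-i}\delta^{2/p}$. Adding the
increments $k_{i+1}-k_i$ and using \eqref{upper} at $x_0$, we obtain
\[
\frac S2\le\lim_{i\to\infty}v_i(x_0)\le\sup_ik_i
\le\frac S4+C\big(S\delta^{2/p}+S^\sigma\big).
\]
Since $\sigma<1$, we can fix $S_0$ so that $CS^\sigma\le S/8$ for $S\ge S_0$. Then
$\delta\ge c$, and \eqref{gradj} is proved.

Covering $\overline{\Omega'}$ by finitely many balls, we deduce from \eqref{global},
Step 3 and \eqref{gradj} that
\begin{equation}\label{K}
|u_j|+|Du_j|\le K\quad\text{in }\Omega'\text{ for large }j,
\end{equation}
where $K$ depends only on the data and on $\Omega'$.

\medbreak
\textit{Step 5: Second derivatives.}
Take $\chi\in C^1_0(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_\rho$ and
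$|D\chi|\le2/(R-\rho)$. For small $h>0$ let $\Delta u=u(x')-u(x)$, and use \eqref{diff}
with $\varphi=\chi^2\Delta u$. Where $\chi>0$ we have
\[
D\varphi=\chi^2z,\qquad z=Du(x')-Du(x)-\zeta,\qquad\zeta=-2\Delta u\,D\chi/\chi .
\]
Moving the translation onto $\varphi$, we see that the right-hand side of \eqref{diff} is
at most $h\|b\|_{L^2(B_R)}\|\chi z\|_2$. By \eqref{K}, we may use \eqref{two} without its
last term. After Young's inequality we get
\[
\int\chi^2|z|^2\le\frac C{(R-\rho)^2}\int_{\operatorname{supp}\chi}
\bar\mu^{q-2}\big(|\Delta u|^2+h^2\bar\mu^2\big)+Ch^2\int_{B_R}b^2 .
\]
On $B_\rho$ we have $z=Du(x')-Du(x)$. Moreover
\[
\int_{B_R}b^2\le C\|b\|_{L^n(\Omega')}^2R^{n-2}\le\frac C{(R-\rho)^2}\int_{B_R}\mu(Du)^q .
\]
We divide by $h^2$ and let $h\to0$, for each coordinate direction $e$. Since $u\in C^1$,
the result is
\begin{equation}\label{secondj}
\int_{B_\rho}|D^2u_j|^2\,dx\le\frac C{(R-\rho)^2}\int_{B_R}\mu(Du_j)^q\,dx .
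\end{equation}
The constant is local if $\beta\ge1$. If $\beta<1$, it depends also on the Lipschitz
constant of $a$ named in Lemma \ref{structure}, and not on $j$.

\medbreak
\textit{Step 6: The limit as $j\to\infty$.}
By \eqref{global}, \eqref{K} and \eqref{secondj}, a subsequence of $u_j$ converges to some
\[
u\in W^{1,p}_0(\Omega)\cap W^{1,\infty}_{\loc}(\Omega)\cap W^{2,2}_{\loc}(\Omega),
\]
weakly in $W^{1,p}_0(\Omega)$ and locally uniformly, with $Du_j\to Du$ almost everywhere.
Since $a_j\to a$ locally uniformly, $a_j(x,u_j,Du_j)\to a(x,u,Du)$ almost everywhere and
locally boundedly. Also $b_j\to b$ in $L^1(\Omega)$. Hence \eqref{weak} holds for
$\varphi\in C^\infty_0(\Omega)$. It extends by density to $W^{1,q}_0(\Omega')$, because
$a(x,u,Du)$ is bounded on $\Omega'$ and $b\in L^{q'}(\Omega)$.

For large $j$ we may take $L=1+\|u\|_{L^\infty(\Omega')}$ in Steps 4 and 5. The
right-hand sides of \eqref{gradj} and \eqref{secondj} converge by dominated convergence,
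and the left-hand sides are lower semicontinuous. This proves \eqref{grad}, with a local
constant, and the first inequality in \eqref{second}.

Finally, let $I=\int_{B_R}\mu(Du)^p\,dx$. The second inequality in \eqref{second} follows
from $\int_{B_R}\mu(Du)^q\,dx\le(1+K)^{q-p}I$ and $I\ge|B_1|(R-\rho)^n$. One can also
bound the first member of \eqref{second} by the last without a further use of $K$, by
applying \eqref{secondj} and \eqref{gradj} with the intermediate radius $(R+\rho)/2$.
This proves Theorem \ref{main}.\ \rule{0.5em}{0.5em}

\end{document}
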